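# Blockers for nearly perfect nonnested matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Castro proved that exactly $k$ edge deletions are needed to destroy every nonnested $k$-matching in the complete ordered graph on $2k$ vertices. We show that on $2k+t-1$ vertices the minimum is $tk+O(t^3)$, and that it is $(1+o(1))tk$ whenever $t=o(k)$. For fixed $t\ge2$, the previous bounds differed asymptotically by a factor of $t$. We also prove a stability theorem, and we lower the coefficient $1/2$ of $k^2$ in the upper bound of Barát, Freschi and Tóth throughout the range $n=O(k)$.

## 1. Introduction

All graphs have vertex set $[1,n]$, and all intervals are intervals of integers. A matching is *nonnested* if it has no two edges $(x,y),(x',y')$ with $x<x'<y'<y$. Equivalently, its left and right endpoints appear in the same order.

Let $f_k(n)$ be the largest number of edges in a graph with no nonnested matching of $k$ edges. A *blocker* is a set of pairs that meets every such matching in $K_n$. Let $\tau(k,n)$ be the least size of a blocker. Throughout, $k\ge2$ and
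$$n=2k+t-1,\qquad t\ge1,\qquad E(k,n)=f_k(n)-(k-1)n .$$
Then
$$\tau(k,n)=\frac{nt}{2}-E(k,n)=tk+\binom t2-E(k,n).$$

### Previous results

Barát, Freschi and Tóth [1] proved
$$0\le E(k,n)\le\binom{k-1}{2}\tag{1}$$
and conjectured that $E(k,n)=0$.

De Castro [3] proved that $\tau(k,2k)=k$ and classified the minimum blockers in that case. He also disproved the conjecture. With $K=\lfloor (k+1)/3\rfloor$, he showed
$$E(k,n)\ge\lfloor \min(t,K)^2/4\rfloor ,\tag{2}$$
and $E(k,n)\ge\binom K2$ for $k\ge5$ and $n\ge3k$. For $k\ge10$ he proved
$$k+4\le\tau(k,2k+1)\le 2k,\qquad \tau(k,n)\ge (k+4)\frac{n(n-1)}{2k(2k+1)} .$$
To my knowledge these are the best previous bounds. For fixed $t$ they give only $k+O_t(1)\le\tau(k,n)\le tk+O_t(1)$.

### New results

**Theorem 1.**

(a) There is an absolute constant $A$ such that $E(k,n)\le At^3$ for all $k$ and $t$. Hence $\tau(k,n)=tk+O(t^3)$.

(b) For every $\varepsilon>0$ there is $\gamma>0$ such that $E(k,n)\le\varepsilon kt$ whenever $t\le\gamma k$.

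For example, $\tau(k,2k+1)=2k-O(1)$. The theorem also determines exactly when the blocker size conjectured in [1] is asymptotically correct.

**Corollary 2.** Let $k\to\infty$ and $t=t(k)$. Then $\tau(k,n)\sim nt/2$ if and only if $\min(t/k,\,k/t)\to0$.

*Proof.* If $t/k$ is small, use Theorem 1(b). If $k/t$ is small, use (1). Along a subsequence on which $t=\Theta(k)$, (2) gives $E(k,n)=\Omega(nt)$. ∎

We say that the pair $(x,y)$, $x<y$, lies in *row* $x$, *column* $y$ and *diagonal* $y-x$. We also call $y-x$ its *length*. A sequence of pairs on consecutive increasing diagonals is a *forward strand* if its rows are nondecreasing. It is a *backward strand* if its columns are nonincreasing.

Each minimum blocker in [3] is one strand, or two strands and one further pair. This structure persists for every $t$ and for nearly minimum blockers.

**Theorem 3.** There is an absolute constant $A$ with the following property. If a blocker has at most $nt/2+m$ pairs, where $m\ge0$, then all but at most $10m+At^3$ of them are covered by at most $(m+At^3)/t$ strands contained in the blocker.

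For larger $t$ we have two explicit bounds.

**Theorem 4.**

(a) $E(k,n)\le (k-1)t/2$ for all $k$ and $t$.

(b) If $n\le (k-1)^2/800$, then $\displaystyle E(k,n)\le\binom{k-1}{2}-10^{-5}\,\frac{(k-1)^5}{n^3}$.

Part (a) improves (1) for all $n\le3k-4$. Part (b) gives $E(k,n)\le(\frac12-c_B)k^2$, with $c_B>0$, whenever $n\le Bk$ and $k$ is large in terms of $B$.

The proof of (1) uses only *strongly nonnested* matchings. These are unions of pairwise crossing matchings that span disjoint intervals. Let $f^*_k(n)$ be the corresponding extremal number. The next result shows that such matchings cannot yield Theorem 4(b). The upper bound is from [1], and the lower bound is new.

**Proposition 5.** For $k\ge3$ and $n\ge4k-5$, we have $\binom{k-2}{2}\le f_k^*(n)-(k-1)n\le\binom{k-1}{2}$.

We do not determine $f_k(n)$ exactly. A gap remains between $t^2$ in (2) and $t^3$ in Theorem 1, and our constant $A$ is very large. We do not improve the coefficient $1/2$ when $n/k\to\infty$.

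## 2. Preliminaries

In Sections 2–7, $G$ is a graph with no nonnested $k$-matching. Its non-edges are called *holes*, and $D$ is the set of holes. Put
$$r=k-1,\qquad T=t+1=n-2r,\qquad X=e(G)-rn=nt/2-|D|.$$
Let $\nu(x)$ be the largest size of a nonnested matching in $G[1,x]$. *Reflection* means $x\mapsto n+1-x$. It preserves lengths, exchanges rows with columns, and exchanges forward with backward strands. All implied constants in the proofs are absolute.

We use one external theorem. Capoyleas and Pach [2] proved that for $n\ge2k$, a graph with no $k$ pairwise crossing edges has at most
$$2(k-1)n-\binom{2k-1}{2}=\binom n2-\binom{t+1}2$$
edges. A pair of length less than $k$ cannot belong to $k$ pairwise crossing edges. Adding all such pairs to $G$ therefore shows that
$$G\text{ has at least }\tbinom{t+1}{2}\text{ holes of length at least }k.\tag{3}$$

Let $e_d$ be the number of edges of length $d$. These edges form disjoint monotone paths, so they split into two nonnested matchings. Hence $e_d\le 2r$. Counting the longer edges by (3) gives
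$$X\le\binom r2-\sum_{d=1}^r(2r-e_d).\tag{4}$$
This is the argument for (1) in [1].

## 3. Strands

To prove Theorem 1, we build large matchings on prefixes and charge their uncovered vertices mainly to holes on long forward strands. For suffixes we use long backward strands. The two kinds of strand turn out to be almost disjoint.

Partition $D$ into forward strands by processing the diagonals in increasing order. The strands present on diagonal $j-1$ take turns, with those that started earlier going first and ties broken arbitrarily. Each claims the first unclaimed hole on diagonal $j$ whose row is at least its current row. If there is none, the strand ends. Each unclaimed hole then starts a new strand. This is a noncyclic version of the priority rule for multiline queues [4].

The reflected procedure partitions $D$ into backward strands. From now on, "strand" refers to these two partitions.

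Fix an integer $\lambda\ge10^5T$. Let $H$ be the set of holes having at least $\lambda$ predecessors on their forward strand. Define $V$ in the same way using backward strands.

**Lemma 6.** Let $0\le a<b\le a+d$ and $b+d+\lambda\le n$. Suppose that $H$ has $u$ holes on diagonal $d+\lambda$ with row in $(a,b]$. Then $G$ has a nonnested matching between $(a,b]$ and $(a+d,\,b+d+\lambda]$ that covers all but at most $u$ vertices of $(a,b]$.

*Proof.* Call a forward strand *senior* if it meets diagonal $d$. For $d\le j\le d+\lambda$, let $N_j(x)$ count the holes of senior strands on diagonal $j$ with row at most $x$. Then $N_j(x)\le N_{j-1}(x)$ for $j>d$.

For $a\le x\le b$, let $m_j(x)$ be the least number of vertices of $(a,x]$ left uncovered by a nonnested matching between $(a,x]$ and $(a+d,x+j]$. We prove
$$m_j(x)\le N_j(x)-N_j(a)$$
by induction on $j+x$. The case $x=a$ is trivial. For $x>a$ there are three cases.

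- If $(x,x+j)$ is an edge, appending it gives $m_j(x)\le m_j(x-1)$.
- If it is a hole on a senior strand, then $m_j(x)\le m_j(x-1)+1$ and $N_j(x)=N_j(x-1)+1$.
- Otherwise $j>d$, and this hole was available to every senior strand on diagonal $j-1$ with row at most $x$. All these strands therefore continued in rows at most $x$, so $N_j(x)=N_{j-1}(x)$. Thus $m_j(x)\le m_{j-1}(x)\le N_{j-1}(x)-N_{j-1}(a)\le N_j(x)-N_j(a)$.

Take $j=d+\lambda$ and $x=b$. ∎

Applying the lemma to a single row gives:
$$\text{if }(y,z-\lambda),\dots,(y,z)\text{ are all holes, then }(y,z)\in H.\tag{5}$$

A diagonal is *light* if it has at most $100T$ holes, and *heavy* otherwise. The *depth* of $(x,y)$ is $y-2x$, that is, its length minus its row.

Let $H_J$ consist of the holes of $H$ that lie on light diagonals and have depth at least $J$. Define $V_J\subseteq V$ by reflection. The holes outside $H_J\cup V_J$ are *spare*, and $s(\lambda,J)$ denotes their number. This number is nondecreasing in both arguments. A strand is *long* if it has more than $\lambda$ holes.

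**Lemma 7.** Let $s=s(\lambda,J)$. There are at most $s/(10^4T)$ long strands. Moreover,
$$|H_J|+|V_J|\le|D|-0.99s,\qquad |(H\setminus H_J)\cup(V\setminus V_J)|\le1.01s.$$

*Proof.* Let $N$ be the total number of long strands. Let $W$ be the set of holes on light diagonals that lie on both a long forward strand and a long backward strand.

Columns strictly increase along a forward strand, so a forward and a backward strand share at most one hole. If they meet a common light diagonal, then the first such diagonal is the first light diagonal of one of them. Given that strand, there are at most $100T$ choices for the other. Hence $|W|\le100TN$.

Taking the first $\lambda$ holes of every long strand gives at least $\lambda N/2$ distinct holes. Each of them is spare or belongs to $W$. Thus $s\ge\lambda N/2-100TN\ge10^4TN$, and so $|W|\le s/100$.

Finally, $H_J\cap V_J\subseteq W$, and every hole in $(H\setminus H_J)\cup(V\setminus V_J)$ is spare or belongs to $W$. ∎

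## 4. The main inequality

**Proposition 8.** Let $\lambda\ge10^5T$, $w\ge1$, $\Lambda\ge20\lambda w$ and $J\ge6\Lambda$ be integers. Put $J'=J+3\Lambda$.

(i) If $w=100\lambda$, then $X\le-0.8\,s(\lambda,J)+0.7\,s(\lambda,J')+O(TJ)$.

(ii) If $w=1$, then $X\le-0.8\,s(\lambda,J)+0.7\,s(\Lambda,J')+O(TJ+n\lambda^2/\Lambda)$.

The proof occupies this section. Write $s=s(\lambda,J)$.

### 4.1. Random matchings on prefixes

Put $L=\lceil10e^{100}\rceil$. Choose independently:

- $R$ uniformly from $\{J,2J,\dots,100J\}$;
- $j$ uniformly from $[0,\Lambda)$;
- $\ell\in[10J,LJ]$ with probability proportional to $1/\ell$.

Each value of $\ell$ has probability at most $1/(100\ell)$.

For every integer $d$ with $101J\le d\le n/2-(L+1)J$, we construct a matching in three steps. All sums over $d$ refer to this range, which may be empty. Put $p=2d+J+\lambda$.

**Step 1.** Apply Lemma 6 to $(0,R]$ with starting diagonal $d$, and to $(R,d]$ with starting diagonal $d+J$. The resulting matchings go into
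$$(d,\,d+R+\lambda]\quad\text{and}\quad(d+R+J,\,p],$$
respectively. Fix them as functions of $d$ and $R$ alone. Let $u$ be the number of vertices of $[1,d]$ that they leave uncovered.

If $u\ge T$, stop, and set the quantities $g,h,c$ below to zero. Otherwise, let $Y_1$ and $Y_2$ be the sets of uncovered vertices in the two displayed intervals. Each has at most $\lambda+u\le2\lambda$ elements. Between them lies the unused interval
$$B=(d+R+\lambda,\,d+R+J].$$

**Step 2.** We match $Y_1$, $B$ and $Y_2$ into three successive intervals.

- Offer the $i$th vertex of $Y_1$ the interval $(p+j+(i-1)w,\ p+j+iw]$. Match it to a neighbour there if possible. Otherwise the vertex *fails*. All offered intervals lie in $(p,p+1.1\Lambda]$.
- Apply Lemma 6 to $B$ with starting diagonal $d+J+2\Lambda-R$. This gives a matching into $(p+2\Lambda,\ p+2\Lambda+J]$. Let $g$ be the number of vertices of $B$ left uncovered.
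- Treat $Y_2$ like $Y_1$, with $p$ replaced by $p+2\Lambda+J$.

Let $h$ be the number of failures. Let $Z\subseteq(p,p+2J]$ be the set of right endpoints used in this step.

**Step 3.** List the integers greater than $p$ and outside $Z$ as $v_1<v_2<\cdots$. Put
$$q=\ell-\lfloor(J+\lambda+|Z|)/2\rfloor\in[\ell-2J,\ell].$$
Then $v_{q+1}>p+2J$, and $v_{2q}=p+|Z|+2q$ equals $2(d+\ell)$ or $2(d+\ell)+1$. Among the pairs $(v_i,v_{q+i})$, $1\le i\le q$, add those that are edges. Let $c$ be the number that are holes.

Throughout the construction, both the left and the right endpoints increase. We have therefore built a nonnested matching in $[1,v_{2q}]$ with $u+g+h+2c$ uncovered vertices.

Define $\delta(x)=\min\{T,\,x-2\nu(x)\}$. Since $|\delta(x+1)-\delta(x)|\le1$, we have
$$\delta(2d+2\ell)+\delta(2d+2\ell+1)\le1+2\big(\min(u,T)+g+h+2c\big).$$
This also holds if we stopped in Step 1. For fixed $\ell$, as $d$ varies, the arguments on the left cover all but $O(J)$ elements of $[0,n]$. Hence
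$$\sum_{x=0}^n\delta(x)\le\frac n2+2\Sigma+O(TJ),\qquad\text{where }\ \Sigma=\sum_d\mathbb E\big[\min(u,T)+g+h+2c\big].$$

Let $\delta'$ and $\Sigma'$ be the corresponding quantities for the reflected graph. Nonnested matchings on complementary intervals can be joined, so $\delta(x)+\delta'(n-x)\ge T$. Summing over $x$ gives
$$\frac{nt}{2}\le\Sigma+\Sigma'+O(TJ).\tag{6}$$

### 4.2. The terms $u$, $g$ and $c$

**The term $u$.** There are at most $s/(100T)$ heavy diagonals. The values of $d$ for which $d+\lambda$ or $d+J+\lambda$ is heavy thus contribute at most $0.02s$ to $\sum_d\min(u,T)$.

For any other $d$, Lemma 6 bounds $u$ by the number of holes of $H$ that lie on diagonal $d+\lambda$ with row at most $R$, or on diagonal $d+J+\lambda$ with row in $(R,d]$. These holes have depth at least $J$, so they belong to $H_J$. For fixed $R$, no hole is counted twice. Therefore
$$\sum_d\mathbb E\min(u,T)\le|H_J|+0.02s.\tag{7}$$

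**The term $g$.** Lemma 6 bounds $g$ by the number of holes of $H$ on diagonal $d+J+2\Lambda-R+\lambda$ with row in $B$. Their depths lie strictly between $-2R$ and $-2R+2J$. Such a hole belongs to $H\setminus H_J$, and it determines both $R$ and $d$. By Lemma 7,
$$\sum_d\mathbb E g\le|H\setminus H_J|/100\le0.02s.\tag{8}$$

**The term $c$.** Fix a hole $(x,x+m)$. Given $d,R,j$, it occurs in Step 3 for at most one $\ell$. That value satisfies $|m-\ell|\le2J$, so $8J\le m\le(L+2)J$ and $\ell\ge3m/4$. For each $d$, the probability of occurrence is therefore at most $1/(75m)$.

Occurrence also requires $0<x-2d\le2\ell+1-m\le2m$, which allows at most $m$ values of $d$. So each hole contributes at most $1/75$ to $\sum_d\mathbb Ec$. Among the holes of length at most $(L+2)J$, only $O(TJ)$ lie on light diagonals, and the others are spare. Thus
$$\sum_d\mathbb E[2c]\le0.03s+O(TJ).\tag{9}$$

### 4.3. The failures

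When a vertex $y$ fails, *charge* the hole $(y,z)$, where $z$ is the last vertex offered to $y$. Put
$$\alpha(y,z)=\sum_d\Pr[(y,z)\text{ is charged}].$$
Then $\sum_D\alpha=\sum_d\mathbb Eh$. Let $\beta$ be the weight on $D$ given by the reflected construction. Combining (6)–(9), their reflections and Lemma 7, we obtain
$$X\le-0.8s+\sum_D(\alpha+\beta)+O(TJ).\tag{10}$$

We need three facts. Their reflections hold for $\beta$.

**(F1)** *Every offered pair has depth less than $J'$.*

For $y\in Y_1$ we have $y>d$ and $z\le p+2\Lambda$, so $z-2y<J+\lambda+2\Lambda\le J'$. For $y\in Y_2$ we have $y>d+2J$ and $z\le2d+4J$, so the depth is negative.

**(F2)** *The total $\alpha$-weight in any column is at most $2.4\lambda$.*

Fix $R$. A given column can be offered to $Y_1$ for at most $0.55\Lambda+1\le0.6\Lambda$ values of $d$. For each such $d$, each of the at most $2\lambda$ vertices of $Y_1$ charges that column for at most one $j$. The same holds for $Y_2$.

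**(F3)** *We have $\alpha\le0.6$ everywhere.*

Fix $R$. The preceding count shows that $Y_1$ and $Y_2$ each contribute at most $0.6$ to a given hole $(y,z)$. It remains to show that they cannot both contribute.

Suppose that $(y,z)$ is charged through $Y_1$ at $d$ and through $Y_2$ at $d'$. Comparing rows gives $d'+R+J<y\le d+R+\lambda$, so $d-d'>J-\lambda$. Comparing columns gives $2(d-d')<J+4\Lambda$. Together these imply $J<4\Lambda+2\lambda$, contradicting $J\ge6\Lambda$.

*Proof of Proposition 8(i).* Put $U=(H\setminus H_{J'})\cup(V\setminus V_{J'})$. A failure gives $100\lambda$ consecutive holes in a row. By (5) and (F1), the last $99\lambda$ of them belong to $U$. Thus $\alpha$ is supported on $U$, and by reflection so is $\beta$.

Reflection also shows that every column with positive $\beta$-weight contains at least $99\lambda$ holes of $U$. By (F2), the total $\alpha$-weight in these columns is at most $2.4|U|/99$. After this weight is removed, each hole has weight at most $0.6$, by (F3). Lemma 7 now gives
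$$\sum_D(\alpha+\beta)\le0.63|U|\le0.7\,s(\lambda,J').$$
Substitute this into (10). ∎

*Proof of Proposition 8(ii).* Let $H^*$ and $V^*$ be the sets $H_{J'}$ and $V_{J'}$ defined with $\Lambda$ in place of $\lambda$. By (F1), $\alpha$ vanishes on $H^*$.

Among any $\Lambda$ consecutive pairs in a row, at most $100T$ belong to $V^*$. Indeed, these holes lie on distinct backward strands, because rows strictly decrease along such a strand. Each has at least $\Lambda$ predecessors. So all these strands meet the diagonal of the shortest of these holes, and that diagonal is light.

Given $d$ and $R$, each of at most $4\lambda$ vertices is offered one of $\Lambda$ consecutive columns, chosen uniformly. Consequently
$$\sum_{V^*}\alpha\le n\cdot4\lambda\cdot\frac{100T}{\Lambda},\qquad\sum_D\alpha\beta\le n\cdot4\lambda\cdot\frac{2.4\lambda}{\Lambda}.$$
The second estimate uses the reflection of (F2). The first estimate and its reflection show that $\alpha+\beta$ has total weight $O(n\lambda^2/\Lambda)$ on $H^*\cup V^*$.

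On the other $s(\Lambda,J')$ holes, use $\alpha+\beta\le0.7+10\alpha\beta$. This follows from (F3) by considering whether $\min(\alpha,\beta)\le0.1$. Therefore
$$\sum_D(\alpha+\beta)\le0.7\,s(\Lambda,J')+O(n\lambda^2/\Lambda).$$
Substitute this into (10). ∎

## 5. Proofs of Theorems 1 and 3

**Theorems 1(a) and 3.** Take $\lambda=10^5T$, $\Lambda=2000\lambda^2$ and $J_i=(6+3i)\Lambda$. Put $s_i=s(\lambda,J_i)$. Proposition 8(i) gives
$$X\le-0.8s_i+0.7s_{i+1}+O\big((i+1)T^3\big)\qquad(i\ge0).$$
Multiply by $(7/8)^i$ and sum over $i$. The sequence $s_i$ is bounded by $|D|$, so its terms telescope, leaving
$$8X+0.8s_0\le O(t^3).$$
This proves Theorem 1(a).

If $|D|\le nt/2+m$, then $X\ge-m$, and so $s_0\le10m+O(t^3)$. Every hole that is not spare lies on a long strand. By Lemma 7 there are at most $s_0/(10^4T)$ long strands. This proves Theorem 3. ∎

**Theorem 1(b).** We may assume $X\ge0$ and $t\le k$. Then $|D|\le nt/2$ and $n\le3k$. Fix a positive integer $Q$, and define
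$$\lambda_0=10^5T,\qquad\lambda_{i+1}=Q\lambda_i^2/T,\qquad J_i=6\lambda_{i+1},\qquad s_i=s(\lambda_i,J_i).$$
Then $J_Q=A_QT$, where $A_Q$ depends only on $Q$.

Apply Proposition 8(ii) with $(\lambda,\Lambda,J)=(\lambda_i,\lambda_{i+1},J_i)$. Since $J_i+3\lambda_{i+1}\le J_{i+1}$, we get
$$X\le-0.8s_i+0.7s_{i+1}+O(A_QT^2+nT/Q)\qquad(0\le i<Q).$$
Multiply by $(7/8)^i$, sum, and use $s_Q\le nt/2$. This gives
$$X\le O\!\left((7/8)^Q+\frac1Q+A_Q\frac tk\right)kt .$$
Choose $Q$ large in terms of $\varepsilon$, and then $\gamma$ small in terms of $Q$ and $\varepsilon$. ∎

## 6. Proof of Theorem 4(a)

We scan the vertices from left to right. At time $y$ we maintain nonnested matchings $M_0,\dots,M_{t-1}$ in $G[1,y]$, all empty at time $0$. Let $\rho_i(x)$ count the right endpoints of $M_i$ in $[1,x]$. We maintain two invariants:

1. At most $i$ uncovered vertices precede the last left endpoint of $M_i$.
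2. $\rho_i(x)\le\rho_{i+1}(x)$ for all $x$.

Let $x_i$ be the $(i+1)$st positive integer not covered by $M_i$. It follows all left endpoints of $M_i$, so
$$x_i-\rho_i(x_i)=i+1+|M_i|.\tag{11}$$
Invariant 2 then gives $x_{i+1}-\rho_i(x_{i+1})>x_i-\rho_i(x_i)$. Since $x-\rho_i(x)$ is nondecreasing, we have $x_0<x_1<\dots<x_{t-1}$.

To pass to time $y+1$, first add $(x_i,y+1)$ to $M_i$ whenever $x_i\le y$ and this pair is an edge. Then, for $i=1,\dots,t-1$ in turn, replace $M_i$ by $M_{i-1}$ if $|M_i|<|M_{i-1}|$. Both operations preserve invariant 1, and they preserve invariant 2 for $x\le y$. The second restores invariant 2 for $x>y$.

Call $(i,m)\in[0,t-1]\times[1,k-1]$ *bad* if $\nu(i+2m)<m$. We assign a hole to each bad pair.

The quantity $y-i-|M_i|$ starts at $-i$, ends at a value at least $k+1$, and increases by at most one per step. Choose a step $y\to y+1$ in which it goes from $m$ to $m+1$. In this step $|M_i|$ does not grow, and just before it $y=i+m+|M_i|$.

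If $|M_i|\ge m$, deleting the last $|M_i|-m$ vertices of $[1,y]$ would leave at least $m$ edges of $M_i$ inside $[1,i+2m]$. So $|M_i|<m$ for a bad pair. Then $[1,y]$ has at least $i+1$ uncovered vertices, and $x_i\le y$. Since $M_i$ did not grow, $(x_i,y+1)$ is a hole. By (11), its length is $m-\rho_i(x_i)\le k-1$.

These holes are distinct. Different steps use different columns, and within one step the $x_i$ are distinct.

The lengths $i+2m$ and $(t-1-i)+2(k-m)$ add up to $n$. Hence either $(i,m)$ is bad for $G$, or $(t-1-i,k-m)$ is bad for its reflection. One of the two graphs therefore has at least $t(k-1)/2$ bad pairs. So $G$ has at least that many holes of length less than $k$. By (3),
$$|D|\ge\frac{t(k-1)}2+\binom{t+1}2=\frac{nt}2-\frac{(k-1)t}{2}.\qquad∎$$

## 7. Proof of Theorem 4(b)

Put
$$\theta=r/n<\tfrac12,\qquad m=\lfloor r/2\rfloor,\qquad\eta=\lfloor\theta r/400\rfloor,\qquad\sigma=\theta^3r/20000.$$
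The hypothesis says that $\theta r\ge800$, so $\eta\ge\theta r/800$. By (4), it suffices to prove
$$\sum_{d=1}^r(2r-e_d)\ge10^{-5}\theta^3r^2.\tag{12}$$
All terms of this sum are nonnegative. If $e_d\le2r-\sigma$ for every $d\in(m,r]$, the sum is at least $\sigma r/2$, and we are done. So fix $d\in(m,r]$ with $e_d>2r-\sigma$.

**A matching that is nearly optimal on every prefix.** From each path formed by the edges of length $d$, take the first, third, fifth, … edges. They form a nonnested matching $M$. Let $C$ be its set of right endpoints, and put $\mu(x)=|C\cap[1,x]|$. Then $0.9r\le|C|\le r$. We claim that
$$\nu(x)\le\mu(x)+\sigma\qquad\text{for all }x.\tag{13}$$

Form $M'$ in the same way inside $(x,n]$. Consider a path with $a$ vertices in $[1,x]$ and $b$ vertices after $x$. It contributes
$$\lfloor a/2\rfloor+\lfloor b/2\rfloor+\lfloor(a+b)/2\rfloor\ge a+b-1$$
to $\mu(x)+|M'|+|M|$. Thus $\mu(x)+|M'|\ge e_d-r>r-\sigma$. Since $\nu(x)+|M'|\le r$, (13) follows.

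**Counting the edges of length at most $m$.** Split $[1,n]$ into $\lceil n/\eta\rceil$ intervals, called *strips*, of size at most $\eta$. At most $rm$ of the edges in question have their left endpoint in $C$. At most $2r\eta$ lie inside a strip.

Every remaining edge joins some strip $I=(x,x']$ to the set $P$ of vertices in $(x-m,x]\setminus C$. Any nonnested matching between $P$ and $I$ can be appended to the edges of $M$ inside $[1,x]$. This is because those edges have left endpoints at most $x-d$ and right endpoints in $C$. By (13), the appended matching has at most $|C\cap I|+\sigma$ edges.

Group the pairs in $P\times I$ by the difference of their ranks in $P$ and in $I$. This splits them into fewer than $|P|+\eta$ nonnested matchings. So the number of edges between $P$ and $I$ is at most
$$(|C\cap I|+\sigma)\big(m+\eta-|C\cap(x-m,x]|\big).$$

Let $\Pi$ be the number of pairs in $C$ at distance at most $m$. At most $r\eta$ of them lie within a strip, so
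$$\sum_I|C\cap I|\,|C\cap(x-m,x]|\ge\Pi-r\eta.$$
Using $m+\eta\le r$ and $\lceil n/\eta\rceil\le 2n/\eta$, we obtain
$$\sum_{i=1}^me_i\le2rm+4r\eta+\frac{2\sigma nr}{\eta}-\Pi\le2rm+0.09\,\theta r^2-\Pi.$$

Finally, $[1,n]$ splits into at most $2n/r+1\le2.5/\theta$ intervals of size at most $m+1$. Counting pairs of $C$ inside these intervals, Cauchy–Schwarz gives
$$\Pi\ge\frac{\theta|C|^2}{5}-\frac{|C|}2\ge0.16\,\theta r^2.$$
Hence $\sum_{i\le m}(2r-e_i)\ge0.07\,\theta r^2$, which proves (12). ∎

## 8. Proof of Proposition 5

Let $r=k-1$, $I=[r+1,3r-1]$ and $C=\{r+1,r+3,\dots,3r-1\}$. Take all pairs meeting $C$ and all pairs of length at least $n-r$. This graph, from [1], has $rn$ edges. Add the $\binom{r-1}2$ pairs inside $I\setminus C$. We show that every strongly nonnested matching still has at most $r$ edges.

If a nonnested matching contains $(x,y)$, each of its other edges has an endpoint outside $[x,y]$. It therefore has at most $n-(y-x)$ edges. So we may ignore the pairs of length at least $n-r$. Since $|C|=r$, it then suffices to show that any $j$ pairwise crossing edges span an interval containing at least $j$ vertices of $C$.

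Put $\varphi(x)=|C\cap[1,x)|+\frac12\mathbf 1_{x\in C}$. For $x<x'$, the difference $\varphi(x')-\varphi(x)$ is at least $\frac12|\{x,x'\}\cap C|$. It is also at least $\frac12$ if $x$ or $x'$ lies in $I$.

Let the crossing edges be $(x_i,y_i)$, with $x_1<\dots<x_j<y_1<\dots<y_j$. Each meets $C$ or lies inside $I$. Hence $\varphi(x_i)+\varphi(y_i)$ increases by at least one at each step, and
$$j-1\le\big(\varphi(y_j)-\varphi(x_1)\big)-\big(\varphi(y_1)-\varphi(x_j)\big).$$
The first bracket is at most $|C\cap[x_1,y_j]|$, with strict inequality if $x_1\in C$. The second is nonnegative, and it is positive if $y_1\in I$. One of these two conditions holds, so $j\le|C\cap[x_1,y_j]|$. ∎
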